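# Electroweak structure functions in semi-inclusive deep-inelastic scattering at N³LO from photon exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the unpolarized and polarized electroweak structure functions of semi-inclusive deep-inelastic scattering beyond next-to-next-to-leading order (NNLO) in QCD. We do so by reducing them to photon exchange, which is known at the next order (N³LO). For charged currents we obtain $F_1$, $F_2$ and $g_1$ at N³LO, in all partonic channels and for all $x$ and $z$, up to terms of relative order $1/N_c^2$. For the $\gamma Z$ interference we obtain them in full color. With the same color accuracy we obtain the terms of $F_3$, $g_4$ and $g_5$ whose axial coupling lies on the incoming quark line. We show to all orders that the helicity of a transverse boson is tied to that of the struck quark through next-to-leading power in $1-x$ and in $1-z$. All endpoint distributions of the six structure functions are thereby fixed at N³LO, in full color and in every channel. We also derive plus distributions at N⁴LO. The N³LO result is not complete, and we list the regular terms that remain to be computed.

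---

Parton distribution functions (PDFs) describe how quarks and gluons share the momentum and spin of a nucleon. Fragmentation functions (FFs) describe how these partons turn into hadrons. Semi-inclusive deep-inelastic scattering (SIDIS) depends on both. Weak bosons add resolving power, because they separate flavors, helicities, and quarks from antiquarks. The Electron-Ion Collider will measure these reactions with polarized beams, and their analysis requires coefficient functions (CFs) at high orders in QCD.

The electroweak CFs have long been known at next-to-leading order (NLO) [1]. They were computed at NNLO by Bonino et al. [2], and independently by Goyal, Moch, Pathak and Ravindran [3]. Photon exchange has since advanced by one order. Dong et al. obtained N³LO cross sections numerically for unpolarized [4] and polarized [5] targets, and Ahmed and Hasan computed the unpolarized N³LO CFs analytically [6]. None of these three calculations includes weak bosons. To our knowledge, the electroweak CFs beyond NNLO could so far be approximated only by threshold terms. Those at the double threshold $x,z\to1$ have been studied through four loops [7]. The limits in which only one variable tends to one have been resummed to next-to-next-to-leading logarithms in the non-singlet channel [8].

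In this work we carry the photon results over to neutral-current (NC) and charged-current (CC) scattering. The main results are the N³LO formula (12)–(14), the all-order helicity relations (11), and the N⁴LO terms (15)–(17). The flavor analysis builds on the classes used in inclusive scattering [9] and on the NNLO decompositions of [2,3]. The endpoint analysis uses angular-momentum selection rules of the kind found in [10]. We take collinear factorization and the expansion by regions [11] as given.

We consider $l+H\to l'+H'+X$ with massless quarks, at leading twist and at lowest electroweak order. The variables are $x=Q^2/(2P\cdot q)$ and $z=P\cdot P_{H'}/(P\cdot q)$. We expand in $a_s=\alpha_s/4\pi$ and set all scales to $Q$. The current is

$$
J^\mu=\sum_{i,j}\bar\psi_j\gamma^\mu\big(G^L_{ji}P_L+G^R_{ji}P_R\big)\psi_i ,
$$

with $G^{L,R}_{ji}=\delta_{ij}(v_i\pm a_i)$ for NC scattering and $G^R=0$ for CC scattering. We define the weights

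$$
w^\pm_{ji}=\tfrac12\big(|G^L_{ji}|^2\pm|G^R_{ji}|^2\big),\qquad
\omega_i=\sum_jw_{ji},\qquad \bar\omega_i=\sum_jw_{ij},\qquad \Omega=\sum_{i,j}w_{ij}.
\tag{1}
$$

For two different neutral currents, $w^+_{ii}=v_iv_i'+a_ia_i'$ and $w^-_{ii}=v_ia_i'+a_iv_i'$. The conventional $\gamma Z$ structure functions (SFs) are twice those built from these weights.

Let $W_\lambda$ be the hadronic tensor for boson helicity $\lambda=\pm,0$. At Born level a parton of helicity $h$ absorbs only $\lambda=h$, and we normalize this contribution to $|G|^2$ times the parton density and the FF. With $\langle\cdots\rangle$ the average over the target helicity $\Lambda=\pm$, the six SFs are

$$
\begin{aligned}
\mathcal F_T&=\langle W_++W_-\rangle, & \mathcal F_L&=\langle W_0\rangle, & \mathcal G_1&=\langle\Lambda(W_+-W_-)\rangle,\\
\mathcal F_3&=\langle W_--W_+\rangle, & \mathcal G_L&=-\langle\Lambda W_0\rangle, & \mathcal G_T&=-\langle\Lambda(W_++W_-)\rangle .
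\end{aligned}
\tag{2}
$$

The first row is parity even ($\sigma=+$) and equals $2F_1$, $F_2/x-2F_1$ and $2g_1$. The second row is parity odd ($\sigma=-$) and equals $F_3$, $g_4/x-2g_5$ and $2g_5$, up to signs that depend on conventions.

Each SF is a sum of terms $f_a\,C_{ab}\,D_b$, with $\Delta f_a$ in place of $f_a$ for the $\mathcal G$'s. Products denote convolutions, or ordinary products of Mellin moments, with $N$ conjugate to $x$ and $M$ conjugate to $z$. An estimate $O(N^{-k})$ holds at each order in $a_s$, up to logarithms, at fixed $M$ with sufficiently large real part. The estimate $O(M^{-k})$ is defined in the same way. A term is *regular* if it is both $O(1/N)$ and $O(1/M)$. It then contains none of the endpoint distributions $\delta(1-y)$ and $\mathcal D_k=[\ln^k(1-y)/(1-y)]_+$, with $y=x,z$.

Photon exchange supplies CFs for $\mathcal F_T$, $\mathcal F_L$ and $\mathcal G_1$, which we label $T$, $L$ and $\Delta$. With $b=q,\bar q$ and $S_2=\sum_ke_k^2$, each has the form

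$$
\begin{aligned}
C_{q_ib_j}&=\delta_{ij}e_i^2A_b+e_i^2B_b+e_j^2E_{qb}+S_2U_{q_ib_j}+X_{q_ib_j},\\
C_{q_ig}&=e_i^2B_g+S_2U_{qg}+X_{q_ig},\\
C_{gq_j}&=e_j^2E_{gq}+S_2U_{gq}+X_{gq_j},\qquad C_{gg}=S_2U_{gg}+X_{gg}.
\end{aligned}
\tag{3}
$$

In $A$, $B$, $E$ and $U$ the two currents lie on one quark line. That line also carries the incoming and the identified parton in $A$, only the incoming parton in $B$, only the identified parton in $E$, and neither in $U$. In $X$ the currents lie on different lines.

For $T$ and $L$, all these functions can be read off through $a_s^3$ from the 18 charge structures of [6]. In particular, $A_b$ is the coefficient of $e_i^2$ at $i=j$, minus the coefficients of $e_i^2$, $e_j^2$ and $e_ie_j$ at $i\neq j$. The $\Delta$ functions are defined by the calculation of [5], from which they would have to be extracted numerically. One three-loop term of [5] is left in a different $\gamma_5$ scheme; it affects only $E^\Delta$.

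***Methodology:*** We first use chiral symmetry, then count colors, and finally expand around the endpoints.

*Chirality.* We use the $\overline{\rm MS}$ scheme in which $SU(n_f)_L\times SU(n_f)_R$ is manifest. It is reached from Larin's scheme by the usual finite renormalizations [12]. Promote the PDFs and FFs of each helicity to flavor matrices $f$ and $D$. An SF is then an invariant multilinear function of $G$, $G^\dagger$, $f$ and $D$. Such a function is a sum of products of traces [13], and each trace contains matrices of one chirality. In a cut diagram, each trace is one closed quark line.

Suppose first that both currents lie on the line of the incoming parton $a$, and put $\eta_q=1$, $\eta_{\bar q}=-1$. This line is left-handed if $\eta_ah=-1$ and right-handed otherwise. All other lines are summed over chirality with equal weights, since $H'$ is unpolarized. By parity, the partonic cross section stripped of couplings depends only on $\lambda h$. Call its values $c_+$, $c_-$ and $c_0$. Inserting the parton density $(f+h\Lambda\,\Delta f)/2$ in (2) gives

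$$
\begin{aligned}
\mathcal F_T&=w^+f\,(c_++c_-)D, & \mathcal G_T&=\eta_aw^-\Delta f\,(c_++c_-)D,\\
\mathcal F_L&=w^+f\,c_0\,D, & \mathcal G_L&=\eta_aw^-\Delta f\,c_0\,D,\\
\mathcal G_1&=w^+\Delta f\,(c_+-c_-)D, & \mathcal F_3&=\eta_aw^-f\,(c_+-c_-)D ,
\end{aligned}
\tag{4}
$$

where $w^\pm$ stands for the relevant flavor trace. Each parity-odd SF thus shares its CF with a photon SF. More generally, an axial coupling on the incoming line is a vector coupling times $-\eta_ah$. The same pairing therefore holds when the second current is a vector current on another line.

Suppose next that both currents lie on another line, of chirality $\chi$. Parity gives $c(\lambda,h,\chi)=c(-\lambda,-h,-\chi)$. The three parity-even projections are invariant under $(\lambda,h)\to(-\lambda,-h)$, so they are equal for the two values of $\chi$. They equal $w^+$ times the photon functions. The parity-odd projections carry $w^-$ and are new functions.

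*Order of the currents.* For $W$ exchange the trace depends on the order of the insertions. Let $J$ be the current in the amplitude and $J^\dagger$ the current in its conjugate. Follow the fermion flow from an incoming quark $i$, and let $j$ be the identified flavor. The six orders give

$$
\begin{aligned}
(J,D,J^\dagger)&:\ w_{ji}, & (J,J^\dagger,D),\ (D,J,J^\dagger)&:\ \delta_{ij}\,\omega_i,\\
(J^\dagger,D,J)&:\ w_{ij}, & (J^\dagger,J,D),\ (D,J^\dagger,J)&:\ \delta_{ij}\,\bar\omega_i .
\end{aligned}
\tag{5}
$$

If the line carries only one of $f$ and $D$, start from that insertion. Then $(J,J^\dagger)$ gives $\omega$ and $(J^\dagger,J)$ gives $\bar\omega$. For diagonal couplings these weights coincide, so photon exchange determines only the sum over orders.

The line of an incoming quark crosses the final-state cut an odd number of times. Every other line crosses it an even number of times. With the minimal number of crossings, the order is unique. The weight is then $w_{ji}$ in $A_q$ and $\omega_i$ in $B$. In $E$ it is $\bar\omega_j$ for an identified quark and $\omega_j$ for an identified antiquark. We call these the Born orders.

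Through $a_s^3$ the final state has at most four partons, which leaves two other possibilities.

1. The line of the incoming quark crosses three times, as $q,\bar q,q$. Its four segments lie alternately in the amplitude and in its conjugate. Hence $J^\dagger$ precedes $J$ only if both lie on the two inner segments. In that case $D$ on the middle crossing gives $w_{ij}$, and $D$ on an outer crossing gives $\delta_{ij}\bar\omega_i$. All other placements give $w_{ji}$ or $\delta_{ij}\omega_i$.
2. For an incoming gluon, a single line crosses four times.

The weights that can occur besides $w_{ji}$ and the other Born weights are therefore

$$
q\to q:\ \delta_{ij}\omega_i,\ \delta_{ij}\bar\omega_i;\qquad
q\to\bar q:\ w_{ij},\ \delta_{ij}\omega_i;\qquad
q\to g:\ \bar\omega_i;\qquad g\to q:\ \omega_j .
\tag{6}
$$

Mass factorization does not enlarge this list. Leaving the Born order costs $a_s^2$, either in a CF or in a non-singlet $q\to\bar q$ kernel. At $a_s^3$ such a factor can be multiplied only by a one-loop kernel or a one-loop CF. This either preserves the weight or replaces one quark by a gluon and sums over its flavor, and both operations stay within (6).

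*Color.* We count $n_f$ as $O(N_c)$. Both cases above involve amplitudes with two open quark lines and $L\le1$ loops. Decompose them with

$$
T^a_{kl}T^a_{mn}=\tfrac12\big(\delta_{kn}\delta_{ml}-\delta_{kl}\delta_{mn}/N_c\big).
$$

Color flows whose strings join the two quark lines have coefficients $O(N_c^L)$. Flows whose strings begin and end on the same line have coefficients $O(N_c^{L-1})$.

In both cases the amplitude and its conjugate pair the quarks differently. A joining flow of one is then a non-joining flow of the other. Every product either uses a suppressed flow, or contracts two different flows and closes one color loop fewer. It is therefore down by $1/N_c$ from the product with equal pairings. The latter also has one more closed quark line, which supplies the factor $n_f$ that makes it a leading term.

So all terms with extra crossings, including the whole of $A_{\bar q}$, are of relative order $1/N_c^2$. The non-singlet $q\to\bar q$ kernels are given by the poles of such terms, so the counterterms have the same suppression.

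*Endpoints at leading power.* Put $\theta^2=1-x$ or $\theta^2=1-z$. For $x\to1$ the final state is a jet of squared mass $O(\theta^2Q^2)$. For $z\to1$ the unobserved momentum $P_X$ and the incoming parton momentum $p$ obey $p\cdot P_X=(1-z)\,p\cdot q$, so the unobserved partons are collinear to $p$.

In each limit one on-shell parton is alone in its direction: the incoming parton for $x\to1$, and the identified parton for $z\to1$. We call it the isolated parton. Integrals collinear to it, and soft integrals, have no scale and vanish in dimensional regularization. The bare amplitude is thus a sum of hard coefficients times operators built from the isolated parton and the opposite collinear sector. Each collinear quark field, transverse gluon field or transverse derivative counts as one power of $\theta$. For $z\to1$, the transverse momentum of the isolated parton is expanded and counts as a derivative.

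An isolated gluon has no leading operator, because the coupling of $\lambda=\pm,0$ to two on-shell gluons vanishes by the Landau–Yang theorem.

Consider an isolated quark with light-cone spinor $\xi$, and let $\psi$ be the collinear quark field. Only transverse Dirac matrices survive between $\bar\psi$ and $\xi$. Their number is odd, because the quarks are massless. Such a string cannot carry an even number of free transverse indices. The longitudinal current therefore has no leading operator, and the transverse current has none with exactly one additional gluon or derivative. Relative to the leading term,

$$
\mathcal M^\mu=C\,\bar\psi\gamma^\mu\xi+O(\theta^2)\quad(\mu\ \text{transverse}),\qquad
\mathcal M_{\lambda=0}=O(\theta).
\tag{7}
$$

For $z\to1$ the spinors appear in the opposite order.

It follows that $\mathcal F_L$ and $\mathcal G_L$ are regular. Squaring the leading term gives, for each of the four transverse SFs,

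$$
\begin{aligned}
\mathcal F&=\sum_{i,j,b}\hat w^\sigma_{ji}\,f_{q_i}K^x_{q_jb}D_b+\sigma\,(\text{c.c.})+O(1/N),\\
\mathcal F&=\sum_{i,j,a}\hat w^\sigma_{ji}\,f_aK^z_{aq_i}D_{q_j}+\sigma\,(\text{c.c.})+O(1/M).
\end{aligned}
\tag{8}
$$

Here c.c. means $q\leftrightarrow\bar q$ and $w_{ij}\leftrightarrow w_{ji}$. The function $K^x$ is the non-singlet hard function $H=|C|^2$ times the matching coefficient of the fragmenting jet function. The function $K^z$ is $H$ times that of the beam function, taken in its helicity version for the $\mathcal G$'s [14]. Neither depends on the current. For photons, the $z\to1$ formula was verified at N³LO in [6].

For CC scattering $\hat w=w$. For NC scattering $\hat w$ is built from the dressed couplings

$$
v_i+\rho_V\sum_kv_k,\qquad a_i+\rho_A\sum_ka_k ,
\tag{9}
$$

where $\rho_V$ and $\rho_A$ are the ratios of singlet to non-singlet quark form factors. The vector term is already part of the photon result. The axial term vanishes for complete massless doublets. For $n_f=5$ it is known through three loops, including the top quark [15].

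*Helicity at next-to-leading power.* Take a vector current with an arbitrary flavor matrix, and open the quark line at the isolated quark. For $z\to1$ take the incoming parton unpolarized. After integration over final states, the transverse tensor is $\bar\xi\,n\!\!\!/\,T^{\mu\nu}\xi$, with $n$ the opposite light-like direction. The matrix $T^{\mu\nu}$ is even in transverse Dirac matrices and covariant under $SO(d-2)$. Normalizing $\{\gamma^\mu,\gamma^\nu\}=2\delta^{\mu\nu}$, its most general form is

$$
T^{\mu\nu}=\alpha\,\gamma^\nu\gamma^\mu+\alpha'\,\delta^{\mu\nu}.
\tag{10}
$$

Suppose the amplitude is the leading term of (7), while its conjugate is arbitrary. Then $T^{\mu\nu}=V^\nu\gamma^\mu$, and covariance forces $V^\nu\propto\gamma^\nu$. This term contributes only to $\alpha$, and the same is true with the two amplitudes exchanged. Hence $\alpha'$ needs the $O(\theta^2)$ term on both sides. The leading rate scales as $\theta^{-2}$, so $\alpha'=O(\theta^2)$. In Mellin space this is $O(N^{-2})$ or $O(M^{-2})$.

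The symmetric part of (10), $\alpha+\alpha'$, is the bare transverse cross section. The antisymmetric part, $\alpha$, is the cross section weighted by $\lambda$ times the helicity of the isolated quark, in Larin's scheme with the Born term normalized to one. The two bare cross sections therefore agree through next-to-leading power.

It remains to pass to finite CFs. We treat $x\to1$; the other limit follows on exchanging the roles of PDFs and FFs. Take $f$ traceless, so that the isolated quark mixes only with its antiquark. This keeps every term in which it lies on the line of the currents. The two bare cross sections factorize as $\Gamma\,c\,\tilde\Gamma$ and $\Delta\Gamma\,\Delta c\,\tilde\Gamma$, with the same final-state counterterm $\tilde\Gamma$.

Assume that $\Delta\Gamma-\Gamma$ and $\Delta c-c$ are $O(N^{-2})$ below order $a_s^n$. All lower-order factors grow at most logarithmically, so

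$$
\big(\Delta\Gamma^{(n)}-\Gamma^{(n)}\big)c^{(0)}+\big(\Delta c^{(n)}-c^{(n)}\big)=O(N^{-2}).
$$

The first term consists of pure poles and the second has none. Each is therefore $O(N^{-2})$. By induction, the Larin-scheme CFs and splitting functions agree with the unpolarized ones to this accuracy.

The reversed order of the two currents needs an extra quark pair in both operators, so it is also $O(N^{-2})$. Its poles determine the non-singlet kernel $P_{q\bar q}$, and the same induction gives $P_{q\bar q}=O(N^{-2})$.

In the chirally symmetric scheme, $\Delta P^\pm=P^\mp$, where $P^\pm=P_{qq}\pm P_{q\bar q}$. With $\beta=da_s/d\ln\mu^2$, the finite renormalization $Z^\pm$ that leads to this scheme obeys

$$
\beta\,\partial_{a_s}\ln Z^\pm=P^\mp-\Delta P^\pm_{\rm Larin}=O(N^{-2}),\qquad Z^\pm|_{a_s=0}=1 .
$$

Hence $Z^\pm=1+O(N^{-2})$, and the change of scheme preserves the agreement.

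For $z\to1$ the weight is $\lambda h_b$, where $h_b$ is the helicity of the identified parton. On the line of an incoming quark, $h_b=\eta_bh$. On any line that carries both currents, $h_b$ fixes the chirality, so this weight gives $\eta_b$ times the CF of $\mathcal F_3$. We conclude that, to all orders in $a_s$,

$$
\boxed{
\begin{aligned}
A_b^\Delta&=A_b^T+O(N^{-2}), & B_b^\Delta&=B_b^T+O(N^{-2}),\\
A_b^\Delta&=\eta_bA_b^T+O(M^{-2}), & E_{ab}^{\mathcal F_3}&=\eta_bE_{ab}^T+O(M^{-2}).
\end{aligned}}
\tag{11}
$$

The relation for $B_b$ includes $b=g$. Each relation holds separately for every order of the insertions.

***Structure functions:*** We now assemble the result. Let $A^z_{\bar q}$ be the part of $A_{\bar q}$ that contains distributions in $z$. By (8), distributions in $x$ occur in this channel only with the weight $w_{ji}$, and distributions in $z$ only with $w_{ij}$. The two sets therefore do not overlap. By (11), $A_{\bar q}^{z,\Delta}=-A_{\bar q}^{z,T}$.

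Through $a_s^3$, each of the six SFs is given by

$$
\boxed{\;\mathcal F=\Phi+\sigma\bar\Phi+\delta_{\sigma,+}\,\Omega\sum_{a,b}f_aU_{ab}D_b+\mathcal X+R_c+R_a\;}
\tag{12}
$$

where $w=w^\sigma$, the bar on $\Phi$ denotes c.c., and

$$
\begin{aligned}
\Phi={}&\sum_{i,j}f_{q_i}\big[w_{ji}A_q+\omega_iB_q+\bar\omega_jE_{qq}\big]D_{q_j}\\
&+\sum_{i,j}f_{q_i}\big[w_{ji}(A_{\bar q}-A^z_{\bar q})+w_{ij}A^z_{\bar q}+\omega_iB_{\bar q}+\sigma\,\omega_jE_{q\bar q}\big]D_{\bar q_j}\\
&+\sum_i\big[\omega_i\,f_{q_i}B_gD_g+\bar\omega_i\,f_gE_{gq}D_{q_i}\big].
\end{aligned}
\tag{13}
$$

The photon functions are chosen as follows.

| SF | $\sigma$ | PDFs | $A,B,X$ | $E$ | $U$ |
|---|---|---|---|---|---|
| $\mathcal F_T$ | $+$ | $f$ | $T$ | $T$ | $T$ |
| $\mathcal F_L$ | $+$ | $f$ | $L$ | $L$ | $L$ |
| $\mathcal G_1$ | $+$ | $\Delta f$ | $\Delta$ | $\Delta$ | $\Delta$ |
| $\mathcal F_3$ | $-$ | $f$ | $\Delta$ | $T$ | none |
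| $\mathcal G_T$ | $-$ | $\Delta f$ | $T$ | $\Delta$ | none |
| $\mathcal G_L$ | $-$ | $\Delta f$ | $L$ | none | none |

The two-line term $\mathcal X$ vanishes for CC scattering. For NC scattering it is $\sum f_aX_{ab}D_b$ with the charges replaced as follows.

- For $\sigma=+$, each product $e_je_k$ becomes $(v_jv_k'+v_j'v_k)/2$.
- For $\sigma=-$, only terms with one current on the incoming line $i$ are kept, and $e_ie_k$ becomes $\eta_a(a_iv_k'+a_i'v_k)/2$.

The remainder $R_c$ collects the orders in (6). Their sum with the order $w_{ji}$ or the Born order is fixed by the photon function, so $R_c=R+\sigma\bar R$ with

$$
\begin{aligned}
R={}&\sum_{i,j}f_{q_i}\big[(\delta_{ij}\omega_i-w_{ji})\,r_1+(\delta_{ij}\bar\omega_i-w_{ji})\,r_2\big]D_{q_j}\\
&+\sum_{i,j}f_{q_i}\big[(w_{ij}-w_{ji})\,r_3+(\delta_{ij}\omega_i-w_{ji})\,r_4\big]D_{\bar q_j}\\
&+\sum_i(\bar\omega_i-\omega_i)\big[f_{q_i}r_5D_g-f_g\,r_6D_{q_i}\big].
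\end{aligned}
\tag{14}
$$

All weights in (14) vanish for neutral currents. The six functions $r_k$ are of relative order $1/N_c^2$. They are also regular, because (13) already contains every order that occurs in (8). By (4), the parity-odd SFs share $r_1,\dots,r_5$ with their parity-even partners. For them we count the $r_6$ term as part of $R_a$.

The remainder $R_a$ collects the terms with an odd number of axial couplings on a line that does not carry the incoming parton. For $\sigma=-$ the $E$ terms of (13) are subtracted from it. These terms reproduce the $z\to1$ limit in (8), and for $\mathcal F_3$ they also reproduce the next power, by (11). The only distributions left in $R_a$ are those proportional to $\rho_A$, which (8) and (9) give explicitly.

The N³LO terms that remain undetermined are thus the regular parts of the following.

| Exchange | $\mathcal F_T,\ \mathcal F_L,\ \mathcal G_1$ | $\mathcal F_3,\ \mathcal G_T,\ \mathcal G_L$ |
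|---|---|---|
| $\gamma Z$ | none | $R_a$ |
| $ZZ$ | $R_a$, two-line terms only | $R_a$ |
| $W^\pm$ | $R_c$, of relative order $1/N_c^2$ | $R_c$ and $R_a$ |

Equation (11) also supplies analytic forms for polarized N³LO functions that [5] treats numerically. It gives $A_b^\Delta$ through next-to-leading power at both endpoints, and $B_b^\Delta$ through that power at $x\to1$. All distributions of $\mathcal F_T$ and $\mathcal F_3$ therefore follow from [6] and $\rho_A$. The same holds for $\mathcal G_1$ and $\mathcal G_T$, except for the $z$ distributions of $E^\Delta$.

Since the functions $K$ in (8) are known at three loops, their logarithms can be continued to N⁴LO. The renormalization-group argument is that of [8,16]. Let $\ell=\ln(Me^{\gamma_E})$ for $z\to1$, and $\ell=\ln(Ne^{\gamma_E})$ for $x\to1$. The density of the isolated quark evolves with $-\gamma_c\,\ell+\gamma_\delta$, where $\gamma_c$ is the cusp anomalous dimension and $\gamma_\delta$ the virtual one. The other density evolves with the full matrix $P$, which is space-like for $z\to1$ and time-like for $x\to1$.

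With $L=\ln(Q^2/\mu^2)$, $K$ is the product of $H(L)$ and a function of $L-\ell$. Hence $\partial_LK=\gamma_HK-\partial_\ell K$, where $\gamma_H=\partial_L\ln H$. Independence of $\mu$ requires

$$
\big(-\partial_L+\beta\,\partial_{a_s}+P-\gamma_c\,\ell+\gamma_\delta\big)K=0 .
$$

Set $L=0$, and write $\beta=-\sum_{k\ge1}\beta_{k-1}a_s^{k+1}$ and $P=\sum_{k\ge1}a_s^kP^{(k-1)}$. Then

$$
\frac{\partial K^{(n)}}{\partial\ell}=\sum_{k=1}^n\Big[\gamma_c^{(k)}\ell+\gamma_H^{(k)}-\gamma_\delta^{(k)}+(n-k)\beta_{k-1}-P^{(k-1)}\Big]K^{(n-k)} .
\tag{15}
$$

The integration constant affects only the delta function in the threshold variable.

At $n=4$, the coefficients of $\mathcal D_7,\dots,\mathcal D_1$ need the N³LO functions, the three-loop splitting functions and the four-loop cusp anomalous dimension [17]. They are thus fixed in all channels, with exact dependence on the other variable. For polarized singlet channels at $z\to1$, the coefficient of $\mathcal D_1$ relies on the numerical input $E^\Delta$. The coefficient of $\mathcal D_0$ needs in addition $\gamma_H^{(4)}$ [17], $\gamma_\delta^{(4)}$ and $P^{(3)}$. The last two are known exactly for the non-singlet channels [18].

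To display the highest terms, put $\kappa=2C_F$ and $g=3C_F-P^{(0)}$, and write $K^{(1)}=2\kappa\mathcal D_1-g\mathcal D_0+k_1\delta$. To the accuracy of the three highest logarithms, the solution of (15) is

$$
K=\big[1+a_s(k_1+\kappa\zeta_2)\big]\exp\Big\{a_s(\kappa\ell^2+g\ell)+a_s^2\Big[\frac{\beta_0\kappa}{3}\ell^3+\frac{\gamma_c^{(2)}+\beta_0g}{2}\ell^2\Big]+a_s^3\frac{\beta_0^2\kappa}{6}\ell^4\Big\}.
\tag{16}
$$

The Mellin transform of $\mathcal D_k$ is $(-1)^{k+1}[\ell^{k+1}/(k+1)+k\zeta_2\ell^{k-1}/2+\dots]$. Expanding (16) and inverting gives

$$
\begin{aligned}
K^{(4)}={}&\frac{\kappa^4}{3}\,\mathcal D_7-\frac76\kappa^3(g+\beta_0)\,\mathcal D_6\\
&+\Big\{\kappa^3k_1-6\zeta_2\kappa^4+\kappa^2\Big[\frac32\big(g^2+\gamma_c^{(2)}\big)+\frac72\beta_0g+\frac43\beta_0^2\Big]\Big\}\mathcal D_5+\dots
\end{aligned}
\tag{17}
$$

Products are matrix convolutions in the other variable. Inserted in (8), this applies to all four transverse SFs at either endpoint.

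***Checks:*** All checks are analytic comparisons with published formulas.

At NLO the known CFs [1] give

$$
\begin{aligned}
A_q^T-A_q^\Delta&=4C_F\,a_s(1-x)(1-z),\\
B_g^T-B_g^\Delta&=4C_F\,a_s(1-x)\,z,\\
E^T_{gq}-E^{\mathcal F_3}_{gq}&=4T_F\,a_s\big[x^2+(1-x)^2\big]\frac{1-z}{z}.
\end{aligned}
\tag{18}
$$

Each difference vanishes linearly at exactly those endpoints for which (11) predicts it. The powers in (11) therefore cannot be improved.

At NNLO, $r_5=r_6=0$. Our enumeration then leaves three $W$-specific functions for $q\to q$ and three for $q\to\bar q$. Their weights are those of the six functions $C^{W^-,(2),[1,2,3]}_{qq}$ and $C^{W^-,(2),[1,2,3]}_{q\bar q}$ in [3].

The non-singlet scheme kernels $z^{(1)}_{qq}$, $z^{(2),V}_{qq}$ and $z^{(2),V}_{q\bar q}$ listed in [3] all vanish at $x=1$, as $Z^\pm=1+O(N^{-2})$ requires. For the last of them this follows from $4\,\mathrm{Li}_2(-1)+2\zeta_2=0$.

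At three loops, the inclusive CFs of $F_3$ and $F_1$ were found to agree up to terms that vanish as $x\to1$ [19]. This is the inclusive counterpart of the first line of (11). The differences between the even and odd inclusive CC coefficient functions were found to be suppressed by $1/N_c^2$ [20], as our color counting requires.

At four loops, take the second $z$ moment of (17) for $x\to1$ and sum over the identified parton. This sets $g=3C_F$ and $k_1=-C_F(9+4\zeta_2)$. The coefficients of $\mathcal D_7$, $\mathcal D_6$ and $\mathcal D_5$ become

$$
\tfrac{16}{3}C_F^4,\qquad -28C_F^4-\tfrac{28}{3}\beta_0C_F^3,\qquad
-(18+128\zeta_2)C_F^4+42\beta_0C_F^3+\big(6\gamma_c^{(2)}+\tfrac{16}{3}\beta_0^2\big)C_F^2 ,
$$

in agreement with the inclusive result [21].

***Phenomenology:*** We have not performed a numerical study. We can, however, identify observables in which the remainders cancel.

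In the sum of $W^+$ and $W^-$ exchange, $w$ is symmetric and $\omega=\bar\omega$. Equation (14) reduces to

$$
R=\tfrac12\sum_{i,j}w_{ij}\,(f_{q_i}-f_{q_j})\Big[(r_1+r_2)(D_{q_i}-D_{q_j})+r_4\,(D_{\bar q_i}-D_{\bar q_j})\Big].
\tag{19}
$$

This vanishes for any pair of flavors with equal PDFs or equal FFs. The $u$–$d$ contribution to $\mathcal F_T$, $\mathcal F_L$ and $\mathcal G_1$ on an isoscalar target is therefore determined at N³LO in full color, for any identified hadron.

Next, consider the proton–neutron difference for $\pi^++\pi^-$ production, with isospin symmetry. Here $\mathrm{Tr}\,f=\mathrm{Tr}(fD)=0$, and the gluon PDF drops out. For CC scattering every term of $R_a$ contains one of these factors. All six CC structure functions of this observable are thus determined at N³LO up to relative order $1/N_c^2$.

***Summary:*** We have extended the electroweak SIDIS structure functions beyond the NNLO results of [2,3] by reducing them to photon exchange. At N³LO, $F_1$, $F_2$ and $g_1$ are determined for all $x$ and $z$: in full color for the $\gamma Z$ interference, and up to relative order $1/N_c^2$ for charged currents. For $F_1$ and $F_2$ the result is analytic. All endpoint distributions of the six structure functions are determined at N³LO in full color, and the plus distributions follow at N⁴LO to the extent stated below (15).

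We have not obtained the complete N³LO result. Six color-suppressed regular functions per projection remain for charged currents. So do the regular terms with an axial coupling away from the incoming quark line, which include the interior of the gluon channel of $F_3$, $g_4$ and $g_5$. A future direct calculation can be restricted to these terms.
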